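\documentclass[11pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage{cleveref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\cost}{\mathit{cost}}

\title{\bf Every truthful mechanism for three-way kidney exchange loses a linear factor, even with randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}
\maketitle

\begin{abstract}
In multi-hospital kidney exchange, a hospital may hide some of its patient--donor pairs and serve them internally. For two-way exchanges, Ashlagi, Fischer, Kash and Procaccia (2010) gave a randomized truthful $2$-approximation, and they left longer exchanges open. We settle this problem for \emph{randomized} mechanisms, under the weak requirement of truthfulness in expectation. With \emph{three-way} exchanges the optimal ratio is $\Theta(N)$, where $N$ is the number of pairs. Already with two hospitals, every truthful mechanism serves fewer than $8$ patients in expectation on some instance in which all $N$ could be served. With \emph{four-way} exchanges, or any larger fixed bound, no function of $N$ bounds the ratio.
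\end{abstract}

\section{Introduction}
Mechanism design \emph{without money} asks how close one can get to the optimum when the input is held by selfish agents who cannot be paid \cite{PT09}. Kidney exchange is one of its main applications. A patient whose willing donor is incompatible can still receive a kidney, if the pair joins a cycle of pairs in which every donor gives to the next patient. The pairs are enrolled by \emph{hospitals}, and each hospital cares about its own patients. A clearinghouse therefore needs a \emph{truthful} mechanism, under which no hospital profits from keeping pairs to itself. The standard model is the following.

\paragraph{\emph{Multi-hospital kidney exchange} \cite{AFKP,AR14}.}
The pairs are the vertices of a directed compatibility graph, and each belongs to a hospital. Every hospital reports a subset of its vertices. The mechanism selects disjoint cycles of length at most $k$ among the reported vertices, and then each hospital may add cycles among its own remaining vertices. The goal is to cover as many vertices as possible.

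\bigskip
The surgeries of a cycle take place simultaneously, so $k$ is small. The usual choice is $k=3$, which allows substantially more transplants than $k=2$ \cite{RSU07}. Yet the two cases are understood very differently:
\begin{itemize}
\item \emph{Two-way exchanges ($k=2$).} Ashlagi, Fischer, Kash and Procaccia \cite{AFKP} gave a randomized truthful $2$-approximation for any number of hospitals.
\item \emph{Longer exchanges ($k\geq 3$).} The same authors proposed this case for future work. Ashlagi and Roth \cite{AR14} showed that a factor $k-1$ may be lost. To our knowledge, no larger lower bound has been published.
\end{itemize}
This leaves the following question:
\begin{quote}
\emph{Does some randomized truthful mechanism achieve a constant approximation when three-way exchanges are allowed?}
\end{quote}

\subsection{Our contribution}
The answer is negative, and the loss is linear in the number $N$ of pairs. Throughout the paper, mechanisms may be randomized, and \emph{truthful} means truthful in expectation.

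\begin{theorem}\label{th:three}
Let $k=3$. For every truthful mechanism and every even $N$, there is an instance with two hospitals and $N$ pairs in which all patients can be served, but fewer than $8$ are served in expectation. Hence the approximation ratio is larger than $N/8$.
\end{theorem}

\begin{theorem}\label{th:four}
Let $k\geq 4$ be an integer. For every truthful mechanism and every $\epsilon>0$, there is an instance with two hospitals and four pairs in which all patients can be served, but fewer than $\epsilon$ are served in expectation.
\end{theorem}

Theorem~\ref{th:three} is \emph{tight} up to a constant factor. A mechanism that arranges at most \emph{one} cycle between hospitals is universally truthful and $4N$-approximate, for any number of hospitals (Appendix~\ref{app:upper}). The optimal ratio of randomized truthful mechanisms is thus constant for $k=2$, linear for $k=3$, and infinite for $k\geq 4$.

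The bad instances are very plain. In Theorem~\ref{th:three} the instance consists of $N/2$ disjoint two-way swaps between the hospitals, and in Theorem~\ref{th:four} it is a single $4$-cycle. The mechanism has to turn these cycles down because of what the hospitals \emph{might} be hiding. We assume neither anonymity nor polynomial running time.

Approximate truthfulness does not restore a constant ratio. For $k\geq3$, every mechanism with a constant ratio lets some hospital gain $\Omega(N)$ transplants by hiding, on arbitrarily large instances (Appendix~\ref{app:size}).

\paragraph{The idea.}
We build on the method of Leucci, Mamageishvili and Penna \cite{LMP} for min-max procurement auctions. They take many identical blocks and give \emph{every agent a share in every option}, so that the part received by one agent determines the whole solution. They then change the types one agent at a time, always in favour of the current solution. Truthfulness pins down the share of that agent, and therefore the shares of all the others.

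Our options are cycles shared equally by two hospitals. We change the type of one hospital so that it gains one transplant from a large exchange between the hospitals, which pins down the probability of such an exchange. We then let the other hospital gain two transplants from it. Doing this on two blocks with opposite roles multiplies the probability by $4/3$, and repeating it would push the probability above $1$.

The new difficulty is that a hospital cannot declare costs. Its type is a graph, its only lie is to hide vertices, and the mechanism can spoil its plans by choosing its internal cycles badly. We give a construction that replaces the preferences of a hospital by new ones, \emph{whatever} internal cycles the mechanism chooses, and that can be applied repeatedly.

\subsection{Related work}
An example of Roth, S\"onmez and \"Unver (see \cite{AFKP}) shows that no truthful mechanism is optimal, even for $k=2$. In it, each of two hospitals can secure its favourite matching by hiding vertices, and the two claims cannot both be met. Ashlagi et al.~\cite{AFKP} derive from it lower bounds of $2$ for deterministic and $8/7$ for randomized mechanisms. Caragiannis, Filos-Ratsikas and Procaccia \cite{CFP15} give a $3/2$-approximation for two hospitals, together with further constant lower bounds. Esfandiari and Kortsarz \cite{EK15} give a deterministic $2$-approximation in which the gain from hiding is at most logarithmic in the number of hospitals. All these mechanisms are for $k=2$.

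For $k\geq 3$, the factor $k-1$ of Ashlagi and Roth \cite{AR14} follows from \emph{individual rationality} alone, that is, from the option of hiding everything. The positive results in the literature use probabilistic assumptions, such as large random compatibility graphs \cite{AR14} or a random assignment of pairs to hospitals \cite{BCH17}. Blum and G\"olz \cite{BG21} study a single chain of unbounded length that starts at an altruistic donor. They prove worst-case impossibilities and circumvent them in a semi-random model. They also point out that the approach of \cite{AFKP} does not extend beyond $2$-cycles.

Some other ingredients of our proof have familiar precedents. Fixing the allocation of an agent by changing her type in its favour goes back to Nisan and Ronen \cite{NR01}. Adding up what two parties can secure by lying is the argument of the example above, and of Myerson and Satterthwaite \cite{MS83}. Joining a graph to a copy of itself is a standard device in matching theory, and our labels work like the colouring invariants of tiling problems.

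\section{The problem and truthfulness}
Fix an integer $k\geq 3$. We use the following terminology.
\begin{itemize}
\item An \emph{instance} is a finite directed graph $G=(V,E)$ without loops, where $V$ is partitioned into the sets $V_1,\dots,V_n$ of the hospitals. Vertex names come from an infinite set.
\item A directed cycle is \emph{short} if it has at most $k$ vertices. It is \emph{internal} if all its vertices belong to one hospital.
\item An \emph{exchange} $x$ is a set of vertex-disjoint short cycles. Its \emph{cost} for hospital $i$, denoted by $\cost_i(x)$, is the number of vertices of $V_i$ that it leaves uncovered. The largest number of vertices covered by an exchange is $\opt(G)$.
\item Hospital $i$ \emph{completes} an exchange by adding disjoint short cycles on its own uncovered vertices.
\item A \emph{mechanism} $A$ maps every instance $G$ to a random exchange $A(G)$, possibly depending on the vertex names. It is \emph{$\rho$-approximate} on $G$ if it covers at least $\opt(G)/\rho$ vertices in expectation.
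\end{itemize}

\begin{definition}[truthful mechanism]
For $X\subseteq V_i$, let $\cost_i(G,X)$ be the expected cost of hospital $i$ in $G$ when it hides $X$ and then completes $A(G-X)$ optimally. Its \emph{gain} from hiding $X$ is $\cost_i(G,\emptyset)-\cost_i(G,X)$. The mechanism is \emph{truthful} if this gain is at most $0$ for all $G$, $i$ and $X$.\footnote{In \cite{AFKP} a hospital that hides nothing is not credited with a completion. That requirement is only stronger, so our lower bounds apply to it. The mechanism of Appendix~\ref{app:upper} satisfies it too.} It is \emph{universally truthful} if it is a distribution over deterministic truthful mechanisms.
\end{definition}

The lower bounds use two hospitals. Any further hospitals own no vertices.

\subsection{Implications of truthfulness}
The next lemma takes the place of the monotonicity lemma in \cite{LMP}. It is our only use of truthfulness.

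\begin{lemma}\label{le:pin}
Let $A$ be truthful, let $G$ be an instance, and let $X\subseteq V_i$. Let $f$ be a real function of exchanges that depends only on their non-internal cycles. Suppose that
\begin{enumerate}
\item[(a)] every exchange $x$ of $G$ has $\cost_i(x)\geq f(x)$;
\item[(b)] hospital $i$ can complete every exchange $x$ of $G-X$ to an exchange of $G$ that costs it at most $f(x)$.
\end{enumerate}
Then $\E[f(A(G))]\leq \E[f(A(G-X))]$.
\end{lemma}

\begin{proof}
Completing an exchange does not change $f$. Using (a), truthfulness and (b), in this order, we get
\[
\E[f(A(G))]\leq \cost_i(G,\emptyset)\leq \cost_i(G,X)\leq \E[f(A(G-X))]\ .\qedhere
\]
\end{proof}

We apply the lemma to instances in which both hospitals have the same share in every non-internal cycle.

\begin{definition}[labelled instance]\label{def:labelled}
A \emph{labelled instance} is an instance with two hospitals, together with the following data. First, there is a nonempty family of vertex-disjoint short cycles, called \emph{shared}, each with equally many vertices of the two hospitals. Their vertices are the \emph{terminals}. Second, every vertex $v$ has an integer \emph{charge} $c(v)$ and an integer \emph{tag} $\tau(v)$, such that:
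\begin{enumerate}
\item[(L1)] Every terminal has charge $1$ and tag $0$.
\item[(L2)] Every short cycle that is not shared is internal, its charges sum to $0$, and its tags sum to $0$.
\item[(L3)] Every vertex with tag $0$ has charge $-1$, $0$ or $1$.
\end{enumerate}
\end{definition}

The \emph{share} $s(x)$ of an exchange $x$ is the number of vertices that one hospital has on the shared cycles of $x$. It is the same for both hospitals. For a fixed mechanism $A$ we write
\[
P_m(G)=\Pr[\,s(A(G))\geq m\,]\ .
\]

\section{Three-way exchanges (Proof of Theorem~\ref{th:three})}
The construction and the lemmas of this section hold for every $k\geq 3$.

\subsection{Merging two instances}\label{sec:merge}
Let $G_1$ and $G_2$ be vertex-disjoint labelled instances, and let $m\geq 2$ be an integer. We build an instance $G$, their \emph{merge with threshold $m$}, by adding vertices to their disjoint union. For an exchange $x$ of $G$, let $s_j(x)$ be its share on the shared cycles of $G_j$, and let
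\[
d(x)=s_1(x)-s_2(x)\ .
\]
The new vertices will make hospital $i$ behave as if its cost were $3-g_i(d(x))$, where
\begin{equation}\label{eq:g}
\begin{array}{c|ccccc}
 & d\leq -m & d=1-m & |d|\leq m-2 & d=m-1 & d\geq m\\ \hline
g_1(d) & 1&0&0&1&2\\
g_2(d) & 2&1&0&0&1
\end{array}
\end{equation}
Thus both hospitals like a large share in just one of $G_1$ and $G_2$, but they disagree on which one. Note that $g_2(d)=g_1(-d)$ and that
\begin{equation}\label{eq:lip}
|g_i(d)-g_i(d')|\leq |d-d'| \qquad\text{for all integers } d,d'.
\end{equation}

Each vertex $v$ of $G$ will get a \emph{label} $\lambda(v)\in\mathbb Z^5$. We denote the unit vectors by $e_0,e_1,e_2,e_r,e_z$. An old vertex $v$ of $G_j$ gets
\[
\lambda(v)=c(v)\,e_j+\tau(v)\,e_0\ .
\]

To \emph{link} two vertices $v,v'$ of the same hospital with $\lambda(v')=-\lambda(v)$, we add \emph{inner} vertices $w_1,\dots,w_{2k}$ with $\lambda(w_h)=(-1)^h\lambda(v)$. We put a $2$-cycle on every two consecutive vertices of the sequence $v,w_1,\dots,w_{2k},v'$. These $2$-cycles can cover exactly the inner vertices (the link is \emph{idle}), or the inner vertices together with $v$ and $v'$ (the link is \emph{active}).

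For each hospital $i\in\{1,2\}$ we now do the following, and all the added vertices belong to $i$. Let $W$ be the set of its vertices in $G_1$ and $G_2$, and let $T_j$ be the set of its terminals in $G_j$.
\begin{enumerate}
\item \emph{Mirror.} Add a disjoint copy of the graph induced by $W$. The copy $\bar v$ of $v$ has label $-\lambda(v)$ and is linked to $v$. Let $\bar T_j$ be the copy of $T_j$. By (L1), its vertices have label $-e_j$.
\item \emph{Root and prizes.} Add a \emph{root} $r$ with label $e_r$, and two \emph{prizes} $z_1,z_2$ with label $e_z$.
\item \emph{Counters.} For all integers $0\leq a\leq |T_1|$ and $0\leq b\leq |T_2|$, add a separate \emph{counter} $(a,b)$ with
\[
\ell=a+b+g_i(a-b)
\]
\emph{slots}. Each slot has a \emph{source set}. This is $\bar T_1$ for the first $a$ slots, $\bar T_2$ for the next $b$ slots, and $\{z_1,z_2\}$ for the remaining ones. Let $\sigma_h\in\{-e_1,-e_2,e_z\}$ be the common label of the sources of slot $h$. The counter consists of:
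\begin{itemize}
\item for $h=0,\dots,\ell$, a $2$-cycle on new vertices $u_h^-,u_h^+$, with
\[
\lambda(u_h^+)=-\lambda(u_h^-)=e_r+\sigma_1+\dots+\sigma_h\ ;
\]
\item for $h=1,\dots,\ell$, a $2$-cycle on new vertices $y_h,y_h'$, with $\lambda(y_h)=-\lambda(y_h')=\sigma_h$;
\item for $h=1,\dots,\ell$, the $3$-cycle $u_{h-1}^+\to y_h\to u_h^-\to u_{h-1}^+$.
\end{itemize}
Finally, link $u_0^-$ to the root, and link each $y_h'$ to every source of slot $h$.
\end{enumerate}
Every new arc has a new endpoint, so $G_1$ and $G_2$ are induced subgraphs of $G$.

\begin{claim}\label{cl:labelled}
Every short cycle of $G$ is either a shared cycle of $G_1$ or $G_2$, or an internal cycle whose labels sum to $0$. Moreover, $G$ can be made a labelled instance whose shared cycles are those of $G_1$ and $G_2$.
\end{claim}

\begin{proof}
An inner vertex of a new link has only two neighbours. A cycle of length at least $3$ through it must therefore contain the whole link, and is not short. The $2$-cycles of the links have label sum $0$.

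Any other short cycle lies within $G_1$, $G_2$, a mirror or a counter. In $G_1$ and $G_2$ we use (L2). A cycle in a mirror is the copy of an internal cycle of $G_1$ or $G_2$, so (L2) applies again. The undirected graph underlying a counter consists of disjoint triangles and of bridges. Its only directed cycles are thus the listed ones, and each has label sum $0$.

Define the charge of a vertex of $G$ as the sum of its $e_1$- and $e_2$-coordinates, and its tag as the sum of its $e_0$- and $e_r$-coordinates. Old vertices keep their charges and tags, which gives (L1), and we have just proved (L2). Up to sign, every label is the label of an old vertex, or $e_z$, or of the form $e_r+\sigma_1+\dots+\sigma_h$. The first kind satisfies (L3) by assumption, the second has charge $0$, and the third has nonzero tag.
\end{proof}

The next two lemmas provide conditions (a) and (b) of Lemma~\ref{le:pin}.

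\begin{lemma}\label{le:lower}
Every exchange $x$ of $G$ satisfies $\cost_i(x)\geq 3-g_i(d(x))$ for $i=1,2$.
\end{lemma}

\begin{proof}
Let $U$ be the set of uncovered vertices of hospital $i$, and write $s_j=s_j(x)$. We may assume that $|U|\leq 2$.

Apart from the root and the prizes, the vertices of hospital $i$ split into pairs with opposite labels. These are the pairs $\{v,\bar v\}$, $\{u_h^-,u_h^+\}$, $\{y_h,y_h'\}$ and $\{w_{2h-1},w_{2h}\}$. So the labels of all its vertices sum to $e_r+2e_z$. By Claim~\ref{cl:labelled} and (L1), the labels of its covered vertices sum to $s_1e_1+s_2e_2$. Hence
\begin{equation}\label{eq:sum}
\sum_{v\in U}\lambda(v)=e_r+2e_z-s_1e_1-s_2e_2\ .
\end{equation}

All $e_r$-coordinates are in $\{-1,0,1\}$. Since $|U|\leq2$, one vertex $u\in U$ has $e_r$-coordinate $1$, and the other vertex, if there is one, has $e_r$-coordinate $0$. Let $\mu$ be the label of this other vertex, with $\mu=0$ if $|U|=1$. By construction,
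\[
\lambda(u)=e_r+\sigma_1+\dots+\sigma_h
\]
for some counter $(a,b)$ and some $h\geq 0$. This label has $e_0$-coordinate $0$, and by \eqref{eq:sum} so does $\mu$. Condition (L3) for $G_1$ and $G_2$ now gives $\mu\in\{0,\pm e_1,\pm e_2,\pm e_z\}$. In particular, $\|\mu\|_1\leq |U|-1$.

By \eqref{eq:sum}, the $e_z$-coordinate $p$ of $\lambda(u)$ is then at least $1$. The prize slots of a counter come last, so
\[
\lambda(u)=e_r-ae_1-be_2+pe_z \qquad\text{with } p\leq g_i(a-b)\leq 2\ .
\]
Subtracting this from \eqref{eq:sum} yields
\[
|a-s_1|+|b-s_2|+(2-p)=\|\mu\|_1\leq |U|-1\ .
\]
Together with \eqref{eq:lip}, we obtain
\[
g_i(s_1-s_2)\geq p-|a-s_1|-|b-s_2|\geq 3-|U|\ .\qedhere
\]
\end{proof}

\begin{lemma}\label{le:upper}
Let $x$ be an exchange of $G$ that covers none of the new vertices of hospital $i$. Then hospital $i$ can complete $x$ to an exchange that costs it exactly $3-g_i(d(x))$.
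\end{lemma}

\begin{proof}
The hospital first uses its mirror. For each of its internal cycles in $x$, it adds the copy of that cycle. For each $v\in W$ that $x$ leaves uncovered, it makes the link between $v$ and $\bar v$ active. Now all of $W$ is covered. The uncovered mirror vertices are exactly the copies of its terminals on shared cycles of $x$. There are $s_1(x)$ of them in $\bar T_1$ and $s_2(x)$ in $\bar T_2$.

Next it uses the counter $(s_1(x),s_2(x))$. It assigns these mirror vertices and $g_i(d(x))$ prizes to the slots, so that each slot gets a distinct vertex of its source set. It activates the link from each $y_h'$ to the vertex assigned to slot $h$, and the link from $u_0^-$ to the root. It also takes all the $3$-cycles of this counter. The only vertex of the counter left uncovered is $u_\ell^+$.

Finally, it covers all the other counters by their $2$-cycles, and makes all the other new links idle. What remains uncovered is $u_\ell^+$ and $2-g_i(d(x))$ prizes.
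\end{proof}

\subsection{Amplifying the probability of a large share}
We pass from $G_1$ to $G$ by changing one hospital at a time, and we do the same from $G_2$ in the opposite order.

\begin{lemma}\label{le:amplify}
Let $A$ be truthful, and let $G$ be the merge of $G_1$ and $G_2$ with threshold $m\geq 2$. Then
\[
P_{m-1}(G)\geq \frac43\cdot\frac{P_m(G_1)+P_m(G_2)}{2}\ .
\]
\end{lemma}

\begin{proof}
Let $f_i(x)=3-g_i(d(x))$. Let $G'$ be obtained from $G$ by deleting all vertices of hospital $1$ outside $G_1$. Every exchange $x$ of $G'$ is an exchange of $G$ with $s_2(x)=0$. By \eqref{eq:g}, such an exchange has $g_2(d(x))=1$ if $s_1(x)\geq m$, and $g_2(d(x))=0$ otherwise.

Hospital $2$ has the same vertices in $G'$ as in $G$, and it can turn $G'$ into $G_1$ by hiding those outside $G_1$. By Lemmas~\ref{le:lower} and~\ref{le:upper}, we can apply Lemma~\ref{le:pin} to this deviation with $f=f_2$. We get
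\begin{equation}\label{eq:first}
\Pr[\,s_1(A(G'))\geq m\,]\geq P_m(G_1)\ .
\end{equation}
Since the shares are equal, the incentives of hospital $2$ have secured a large share for hospital $1$ as well.

Hospital $1$ can turn $G$ into $G'$ by hiding its vertices outside $G_1$. We apply Lemma~\ref{le:pin} to this deviation with $f=f_1$. Writing $D=d(A(G))$, we get
\begin{equation}\label{eq:second}
\E[g_1(D)]\geq \E[g_1(d(A(G')))]\geq 2\Pr[\,s_1(A(G'))\geq m\,]\geq 2P_m(G_1)\ .
\end{equation}
Swapping the two hospitals, and $G_1$ with $G_2$, gives $\E[g_2(D)]\geq 2P_m(G_2)$.

By \eqref{eq:g}, the sum $g_1(D)+g_2(D)$ is at most $3$, and it is $0$ unless $|D|\geq m-1$. As $s(A(G))\geq |D|$, we conclude that
\[
3P_{m-1}(G)\geq \E[g_1(D)+g_2(D)]\geq 2P_m(G_1)+2P_m(G_2)\ .\qedhere
\]
\end{proof}

\paragraph{Proof of Theorem~\ref{th:three}.}
Let $R=N/2$. A \emph{block} consists of $R$ disjoint $2$-cycles, each with one vertex of each hospital. It is a labelled instance in which all cycles are shared and all vertices have charge $1$ and tag $0$. Take $L=2^{R-1}$ vertex-disjoint blocks $B_1,\dots,B_L$, each regarded as a separate instance.

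Fix $m\in\{1,\dots,R\}$. Merge the blocks in pairs with threshold $m$, merge the results in pairs with threshold $m-1$, and continue down to threshold $2$. These are $m-1$ rounds, and by Claim~\ref{cl:labelled} each of them produces labelled instances. By Lemma~\ref{le:amplify}, after $j$ rounds the average of $P_{m-j}$ over the current instances is at least $(4/3)^j$ times the average of $P_m$ over the blocks. Probabilities are at most $1$, so
\[
\frac1L\sum_{h=1}^L P_m(B_h)\leq \left(\frac34\right)^{m-1}.
\]
The blocks are the same for every $m$. Summing over $m$, we find
\[
\frac1L\sum_{h=1}^L \E[s(A(B_h))]=\sum_{m=1}^R\frac1L\sum_{h=1}^L P_m(B_h)<4\ .
\]
On some block the mechanism therefore covers fewer than $8$ vertices in expectation, while the optimum covers all $N$. A block has no internal cycles, so the hospitals cannot add anything. \hfill\qed

\section{Longer exchanges (Proof of Theorem~\ref{th:four})}
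In the previous proof the threshold drops by one in every round, and this limits the number of rounds. For $k\geq 4$ we can choose blocks for which the drop has no effect.

\subsection{Adapting the blocks}
A block is now a single directed $4$-cycle with two vertices of each hospital. The cycle is shared, and its vertices have charge $1$ and tag $0$. Merging creates no new shared cycles. So in every instance $G$ obtained from such blocks by repeated merging, all shares are even, and
\begin{equation}\label{eq:parity}
P_1(G)=P_2(G)\ .
\end{equation}

\paragraph{Proof of Theorem~\ref{th:four}.}
Take $2^j$ vertex-disjoint blocks and merge them in pairs for $j$ rounds, always with threshold $2$. By Lemma~\ref{le:amplify} and \eqref{eq:parity}, every round multiplies the average of $P_2$ by at least $4/3$. Hence some block $B$ has $P_2(B)\leq (3/4)^j$. On this block the mechanism covers at most $4\,(3/4)^j$ vertices in expectation, which is less than $\epsilon$ for large $j$. \hfill\qed

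\bigskip
In particular, a truthful mechanism that ignores vertex names \emph{never} selects such a $4$-cycle when it is the whole instance.

\section{Conclusion and open questions}
As in \cite{LMP}, the structure of the instance lets the incentives of one agent control what the other agent receives (see \eqref{eq:first}), so no such control has to be assumed of the mechanism. In the proof of Theorem~\ref{th:three}, $3$-cycles are introduced only in the counters, and all of them are internal. The lower bound thus holds even if all exchanges \emph{between} hospitals are two-way. It is enough that a hospital can perform three-way exchanges on its own.

The proof does use the standard assumption \cite{AFKP} that a hospital may combine hidden pairs with reported pairs that the mechanism left uncovered (Lemma~\ref{le:upper}). It says nothing about models that forbid this. We leave two questions open.

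\paragraph{Question 1:}
\emph{What is the optimal ratio if truthfulness is required only on instances with at most $N$ pairs, for a bound $N$ known in advance?}

\paragraph{Question 2:}
\emph{Is a constant ratio possible for $k=3$ under Bayesian incentive compatibility, when the hospitals draw their pairs independently from arbitrary known distributions?}

\bigskip
The first question arises because our merged instances are much larger than the blocks. Appendix~\ref{app:size} gives a lower bound of $N^{\Omega(1)}$, but with a small exponent. For the second, note that Lemma~\ref{le:amplify} uses the incentives of a hospital against one particular report of the other hospital, which a prior may make very unlikely.

\newpage
\appendix
\section{Instance size and approximate truthfulness}\label{app:size}
Here we show that instances of polynomial size suffice to rule out a given ratio, and that the gain from hiding grows linearly with the market.

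\begin{theorem}\label{th:robust}
For every integer $k\geq 3$ there is a constant $C$ such that the following holds for all integers $\rho\geq 2$ and $t\geq 1$. If a mechanism is $\rho$-approximate on all two-hospital instances with between $t$ and $\rho^Ct$ vertices, then on one of these instances some hospital gains more than $t/(48\rho)$ from hiding.
\end{theorem}

With $t=1$, a mechanism that is truthful on all instances with at most $N$ vertices has ratio $N^{\Omega(1)}$ on these instances. With $\rho$ fixed and $t\to\infty$, a mechanism under which the gain from hiding is $o(N)$ cannot have a constant ratio, even if small instances are disregarded.

\begin{proof}
Let $\delta=1/(48\rho)$, and suppose that all gains on these instances are at most $\delta t$. Let $J$ be the least integer with $(5/4)^J>2\rho$, and let $M=J+1$ and $R=2\rho M$. Take $2^J$ blocks, each with $R$ shared $2$-cycles. Merge them in $J$ rounds, with thresholds $M,M-1,\dots,2$.

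\emph{Size.} In every resulting instance, a hospital has at most $T=2^JR$ terminals. In one merge, the mirrors and their links multiply the total number of vertices by $2k+2$. Each hospital also gets at most $(T+1)^2$ counters, each with at most $T+2$ slots, and every slot has at most $T$ links. The roots, prizes, counters and their links thus add $O(kT^4)$ vertices. After $J$ rounds the size is $O(k(4k+4)^JT^4)$. As $J=O(\log\rho)$, this is at most $\rho^C$ for a constant $C$ depending only on $k$.

\emph{Copies.} Make $t$ vertex-disjoint copies of the whole construction. Replace each instance, including the intermediate instances in the proof of Lemma~\ref{le:amplify}, by the union of its $t$ copies. All instances now have between $t$ and $\rho^Ct$ vertices. The mechanism is run on the union, and we evaluate shares, and hence $P_m$, $d$ and $g_i$, in a uniformly random copy.

There are no arcs between the copies, so Lemmas~\ref{le:lower} and~\ref{le:upper} hold in each copy and the costs add up. Let a hospital make the same deviation in all copies, and divide its cost by $t$. The inequality of Lemma~\ref{le:pin} then holds with an additive error of $\delta$. So \eqref{eq:first} loses $\delta$, and \eqref{eq:second} becomes $\E[g_1(D)]\geq 2P_m(G_1)-3\delta$. The conclusion of Lemma~\ref{le:amplify} becomes
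\begin{equation}\label{eq:approx}
P_{m-1}(G)\geq \frac43\cdot\frac{P_m(G_1)+P_m(G_2)}{2}-2\delta\ .
\end{equation}

\emph{Amplification.} On the union of the $t$ copies of a block, the approximation guarantee gives an expected share of at least $R/\rho=2M$ in a random copy. This expectation is at most $M+R\,P_M$, so $P_M\geq 1/(2\rho)$.

If both probabilities on the right of \eqref{eq:approx} are at least some $\pi\geq 1/(2\rho)$, then $2\delta\leq \pi/12$, and the left side is at least $5\pi/4$. The last instance therefore has $P_1\geq (5/4)^J/(2\rho)>1$, a contradiction.
\end{proof}

\section{A $4N$-approximation via a single cycle}\label{app:upper}
Let $k=3$, with any number of hospitals. The \emph{benefit} of a cycle $Q$ for hospital $i$ is
\[
\beta_i(Q)=|Q\cap V_i|+\opt(G[V_i\setminus Q])-\opt(G[V_i])\ .
\]
It is an integer, it is at most $|Q\cap V_i|$, and it does not depend on what the other hospitals hide. The mechanism works as follows.
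\begin{enumerate}
\item Give every hospital $i$ an independent, uniformly random \emph{role} $\omega_i\in\{1,2\}$.
\item Call a non-internal short cycle $Q$ \emph{admissible} if every hospital $i$ that meets it has $|Q\cap V_i|=\omega_i$ and $\beta_i(Q)\geq 1$. At most one of these hospitals has role $2$, and we call it the \emph{leader} of $Q$.
\item Sort the admissible cycles by the index of their leader, putting those without a leader last. Break ties by decreasing benefit for the leader, and then by a fixed order on cycles based on vertex names.
\item Select the first admissible cycle, if there is one. For each hospital, add an optimal internal exchange on its remaining vertices.
\end{enumerate}

\begin{prop}
For $k=3$, this mechanism is universally truthful, and it is $4N$-approximate on every instance with $N$ vertices.
\end{prop}

\begin{proof}
Fix the roles, and let $\beta_i$ refer to the true instance $G$. Let $Q$ be the cycle selected on $G$, and let $Q'$ be the one selected when hospital $i$ hides some vertices. A missing cycle counts as empty, with benefit $0$. When $i$ hides nothing, exactly $\opt(G[V_i])+\beta_i(Q)$ of its vertices are covered, and $\beta_i(Q)\geq0$. After hiding and completing, at most $\opt(G[V_i])+\beta_i(Q')$ are covered.

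Suppose that $\beta_i(Q')>\beta_i(Q)$. Then $\beta_i(Q')\geq1$, so $i$ meets $Q'$ and $Q'$ is admissible in $G$. Hence $Q$ exists and precedes $Q'$ in $G$. There are two cases.
\begin{itemize}
\item Hospital $i$ meets $Q$. Then $\beta_i(Q)\geq 1$, so $\beta_i(Q')=2$ and $\omega_i=2$. Both cycles have leader $i$, and $Q'$ has the larger benefit. Thus $Q'$ precedes $Q$, a contradiction.
\item Hospital $i$ does not meet $Q$. Then $Q$ is still admissible after the hiding. The comparison between $Q$ and $Q'$ does not involve the benefits of $i$, because $i$ is not their common leader. Thus $Q$ still precedes $Q'$, and $Q'$ is not selected, a contradiction.
\end{itemize}
This proves truthfulness for every choice of the roles.

If $G$ has an internal short cycle, then at least two vertices are always covered, because each hospital $i$ gets at least $\opt(G[V_i])$. Otherwise $\beta_i(Q)=|Q\cap V_i|$ for all $i$ and $Q$. Any given short cycle meets at most three hospitals, so it is then admissible with probability at least $1/8$. In both cases, if $\opt(G)>0$, the mechanism covers at least $1/4\geq\opt(G)/(4N)$ vertices in expectation.
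\end{proof}

\end{document}
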